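\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\P{\mathbb P}
\def\Gm{\mathbb G_{\rm m}}
\def\TT{\mathbb T}
\def\SS{\mathcal S}
\def\XX{\mathcal X}
\def\est{e_{\rm st}}
\def\sing{{\rm sing}}
\def\td{\tilde\delta}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The optimal gap for stringy Euler numbers of spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

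\begin{abstract}
We prove that the local stringy Euler number at a singular point of an
$n$-dimensional $\Q$-Gorenstein spherical variety is greater than $n/(n-1)$,
apart from an explicit finite list of hypersurface singularities. This gives
the least value of the invariant at singular points in every dimension,
together with the unique singularity attaining it. For odd $n$ the least value
is $1+2/(3n-4)$ and the singularity is of type $A_2$. As a consequence we obtain
a sharp quantitative form of the smoothness criterion which Batyrev and Moreau
proved for horospherical varieties and conjectured for spherical ones. The
criterion fails in complexity one.
\end{abstract}

\maketitle

\section*{Introduction}

All varieties and algebraic groups in this paper are defined over $\C$.

\smallskip

A normal variety $X$ with an action of a connected reductive group $G$ is
\emph{spherical} if a Borel subgroup of $G$ has a dense orbit in it. If $X$ is
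also $\Q$-Gorenstein, then it is log terminal and has a stringy Euler number
$\est(X)$ in the sense of \cite{Ba98}. This number is the integral, with respect
to the Euler characteristic, of a constructible function $x\mapsto\est(X,x)$
which equals $1$ at smooth points. We call $\est(X,x)$ the \emph{local stringy
Euler number}.

On a toric variety $\est(X,x)$ is the normalized volume of a lattice polytope,
and it is at least $2$ at a singular point. On other spherical varieties it need
not be an integer. Batyrev and Moreau computed the stringy $E$-function of
horospherical varieties \cite[Theorem 4.3]{BM13}. They deduced that a locally
factorial horospherical variety with projective closed orbits satisfies
$\est(X)\ge e(X)$, with equality exactly when $X$ is smooth
\cite[Theorem 5.3]{BM13}, and they conjectured the same for spherical varieties
\cite[Conjecture 6.7]{BM13}. Langlois, Pech and Raibaut \cite{LPR} obtained such
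a criterion for a class of horospherical varieties of complexity one. Batyrev
and Gagliardi \cite{BG18} proved that $\est(X)>0$ for projective spherical
varieties. A different numerical smoothness criterion was recently established
by Gagliardi, Hofscheier and Pearson \cite{GHP26}, who record the stringy one as
a conjecture.

\smallskip

We determine how close $\est(X,x)$ can come to $1$ at a singular point. The
answer involves the $m$-dimensional hypersurfaces
$$
 A_{m,k}:=\{y_1^2+\cdots+y_m^2=t^k\}\subset\A^{m+1},
$$
which are spherical under $SO_m\times\Gm$. Let $x$ be a singular point of any
$\Q$-Gorenstein spherical variety $X$ of dimension $n$. We prove that
\begin{equation}\label{e:main}
 \est(X,x)>\frac{n}{n-1},
\end{equation}
unless $n$ is even and the singularity is the quadric cone $A_{n,2}$, or the
singularity is $A_{m,k}\times\A^{n-m}$ with $m,k\ge3$ odd and $k(n-m+1)\le n+1$
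(Theorem \ref{t:main}). Hence the least value of $\est(X,x)$ at singular points
in dimension $n$ is $1+g_n$, where
\begin{equation}\label{e:gn}
 g_2=1,\qquad g_4=\frac13,\qquad
 g_n=\frac{2}{3n-4}\ \ (n\ge3\text{ odd}),\qquad
 g_n=\frac{2}{3n-7}\ \ (n\ge6\text{ even}).
\end{equation}
Summing over the orbits gives the optimal inequality
$$
 \est(X)\ge e(X)+g_n\,e(X_\sing),
$$
which contains the conjecture of Batyrev and Moreau (Corollary \ref{c:global}).

\medskip

The proof is based on the curves stable under a maximal torus $T\subset G$. One
reduces to an affine cone with vertex $o$ and a volume form of degree $\kappa$.
If the singularity is isolated, then $\kappa\,\est(X,o)=\sum_C s_C$, where $C$
runs over the $T$-stable curves and $s_C$ is the degree of $C$. We compare the
excess $\sum_C s_C-\kappa$ with the largest degree $2b$ of an equation of $X$.
Gorenstein duality shows that the excess is at least $b$ when the curves are
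smooth, and a Chern class argument gives $\kappa\le(n-1)b$. The values below
$n/(n-1)$ are caused by cuspidal curves, which we classify. For non-isolated
singularities the induction requires an orbifold version of $\est(X,x)$.

Several ingredients have known origins. Invariant curves through an attractive
fixed point were used by Carrell--Peterson and by Brion to study rational
smoothness, see \cite{Br99}. Proposition \ref{p:hilb} is a Hilbert series
analogue of Brion's description of the denominators of equivariant
multiplicities, proved by the localization principle of \cite{Th92}. Lemma
\ref{l:orb} is the abelian case of Batyrev's McKay correspondence \cite{Ba99}.
The Chern class argument is the one of Tango \cite{Ta74} for morphisms from
projective spaces to Grassmannians.

\medskip

Section \ref{S:Loc} introduces the local invariants and a localization formula.
Section \ref{S:Gor} gives two degree bounds for graded Gorenstein rings. In
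Section \ref{S:Cone} we study invariant curves in spherical cones, and in Section
\ref{S:Fac} we describe the cuspidal ones. The main theorem is proved in Section
\ref{S:Gap}. Consequences, examples and a question are collected in Section
\ref{S:App}.

\section{Local stringy Euler numbers}\label{S:Loc}

We write $\int\cdot\,de$ for the integral of a constructible function with
respect to the Euler characteristic. Let $(X,\Delta)$ be a Kawamata log terminal
pair, with $\Delta$ not necessarily effective, and let $p\colon Y\to X$ be a log
resolution. Write $K_Y=p^*(K_X+\Delta)+\sum(a_i-1)E_i$ and set
$$
 \psi(y):=\prod_{E_i\ni y}\frac1{a_i},\qquad
 \est(X,\Delta;x):=\int_{p^{-1}(x)}\psi\,de .
$$
This number does not depend on $p$, see \cite{Ba99,FLNU}. We omit $\Delta$ when
it is zero. The invariant depends only on the analytic germ and is
multiplicative in products. It can be computed on any proper birational crepant
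model, by integrating the local numbers of that model over the fibre.

Suppose that a finite group $H$ acts faithfully and diagonally on $\A^n$, and
that the coordinate hyperplanes are given log discrepancies $a_1,\dots,a_n$. The
crepant quotient pair is toric, and the volume formula for toric pairs gives
\begin{equation}\label{e:toric}
 \est(\A^n/H,\Delta;0)=\frac{|H|}{a_1\cdots a_n}.
\end{equation}

Now let a finite abelian group $F$ act on a log terminal variety $X$ and fix a
point $x$. We use equivariant log resolutions whose exceptional divisor is a
union of smooth $F$-stable divisors.

\begin{defi}
We set $\displaystyle\est^F(X,x):=\int_{p^{-1}(x)}\frac{\psi(y)}{|Fy|^2}\,de(y)$.
\end{defi}

\begin{lemma}\label{l:orb}
Assume that $F$ acts faithfully, and let $\Delta$ be the divisor on $X/F$ such
that $K_{X/F}+\Delta$ pulls back to $K_X$. Then
$\est(X/F,\Delta;\bar x)=|F|\,\est^F(X,x)$.
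\end{lemma}

\begin{proof}
Compute the left side on $Y/F$. By \eqref{e:toric}, the local number at the image
of $y$ is $|F_y|\psi(y)=|F|\psi(y)/|Fy|$, and this image has $|Fy|$ preimages.
\end{proof}

So $\est^F(X,x)$ is independent of $p$ and equals $1$ at smooth points. By
pulling back a resolution, we see that it is preserved by smooth equivariant
morphisms of pointed varieties.

Let $X=\Spec R$ be log terminal and \emph{positively graded}, that is,
$R=\bigoplus_{d\ge0}R_d$ with $R_0=\C\ne R$. Let $o$ be the vertex. For some
$l\ge1$ the module $\omega_R^{[l]}$ is free, with a homogeneous generator
$\Omega$. We define
$$\kappa:=\tfrac1l\deg\Omega .$$
Assume that a torus $T$ containing the grading torus $\Gm$ acts on $X$. By a
\emph{curve} we always mean a closed irreducible $T$-stable curve. Every closed
$T$-stable subset of positive dimension contains one. The $T$-weights of the
functions on a curve $C$ generate a cyclic group. Its generator of positive
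degree is the \emph{weight} $\chi_C$ of $C$. We put $s_C:=\deg\chi_C$. This is
the order of the stabilizer in $\Gm$ of a point $c\in C\smallsetminus o$.

\begin{prop}\label{p:loc}
Assume that there are finitely many curves, and let $F\subset\Aut(X)$ be a finite
abelian group commuting with $T$. Let $\nu_C$ be the number of curves in the
$F$-orbit of $C$, and $H_c$ the stabilizer of $c\in C\smallsetminus o$ in
$F\times\Gm$. Then $\kappa>0$ and
\begin{equation}\label{e:loc}
 \kappa\,\est^F(X,o)=\sum_C\frac{s_C}{\nu_C^2}\,\est^{H_c}(X,c).
\end{equation}
\end{prop}

\begin{proof}
Let $p\colon Y\to X$ be a projective $F\times T$-equivariant log resolution and
$Y^\circ:=p^{-1}(X\smallsetminus o)$. Let $F\times\Gm$ act on $Y^\circ\times\A^1$
by $(\gamma,\zeta)(y,\tau)=(\gamma\zeta y,\zeta^{-1}\tau)$. The map
$(y,\tau)\mapsto\tau\cdot p(y)$ induces a proper birational morphism from the
quotient onto $X/F$. Its fibre over $\bar o$ is $Y^\circ/(F\times\Gm)$.

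Near the class of $(y,0)$ the quotient is \'etale locally $(N\times\A^1)/H_y$,
where $N\subset Y^\circ$ is a smooth slice to the orbit and $H_y$ is the
stabilizer of $y$, acting faithfully on $N\times\A^1$. The pullback of $\Omega$
to $N\times\A^1$ has the form $(\tau^{\kappa-1}d\tau)^l\otimes\Omega_N$. So
$\{\tau=0\}$ has log discrepancy $\kappa$, which is therefore positive. By
\eqref{e:toric} and Lemma \ref{l:orb},
\begin{equation}\label{e:loc2}
 |F|\,\kappa\,\est^F(X,o)=\int_{Y^\circ/(F\times\Gm)}|H_y|\,\psi(y)\,de
 =\int_{(\Proj R)/F}|H_x|\,\est^{H_x}(X,x)\,de .
\end{equation}
The last integrand is $T$-invariant, so only the $T$-fixed points contribute.
They are the $F$-orbits of curves, and $|H_c|=s_C|F|/\nu_C$.
\end{proof}

Note that if $F$ is generated by $j$ elements, then $H_c$ is generated by $j+1$
elements.

\section{Degrees of equations of graded Gorenstein rings}\label{S:Gor}

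In this section $X=\Spec R$ is a singular, normal, Gorenstein, positively graded
variety of dimension $n$, and $\Omega$ is a generator of $\omega_R$, of degree
$\kappa$. We denote by $2b=2b(X)$ the largest degree of a relation in a minimal
homogeneous presentation of $R$. Every homogeneous presentation has a relation of
degree at least $2b$.

\begin{lemma}\label{l:rel}
Let $S=\C[x_1,\dots,x_N]$ be a positively graded polynomial ring and $S\to R$ a
finite graded homomorphism. Put $\td:=\sum\deg x_i-\kappa$. Then $b\le\td$. If
$R$ is not a free $S$-module of rank $2$, then
$b\le\max(\td-1,\frac34\td)$.
\end{lemma}

\begin{proof}
The minimal free resolution $M_\bullet$ of $R$ over $S$ has length $c=N-n$. Since
$R$ is Gorenstein, $M_{c-i}\cong M_i^*(-\td)$, see \cite[Chapter 3]{BH}. Hence
the generators of all $M_i$ have degrees in $[0,\td]$. Let $z_a$ be the
generators of $M_0$. As an $S$-algebra, $R$ is presented by the linear relations
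coming from $M_1$ and by the relations expressing the products $z_az_{a'}$. So
$b\le\td$.

If $c>0$, the generators of $M_c$ have positive degree. Then $\deg z_a\le\td-1$,
so $2b\le\max(\td,2\td-2)$.

Let $c=0$, and let the rank be at least $3$. Then $\bar R:=R/(x_1,\dots,x_N)$ is
Artinian Gorenstein, and its socle has degree $\td$ and lies in the square of the
maximal ideal. So $\bar R$ is generated in degrees at most $\td-1$. A monomial in
these generators of degree greater than $\max(2\td-2,\frac32\td)$ has at least
three factors. Removing a factor of least degree leaves a monomial of degree
greater than $\td$, which is already a relation. So $\bar R$ has no minimal
relation in such degrees. By flatness, a presentation of $\bar R$ lifts to one of
$R$ over $S$.
\end{proof}

For $u_1,\dots,u_n\in R$ we write $du_1\wedge\cdots\wedge du_n=J(u)\,\Omega$ with
$J(u)\in R$. Then
\begin{equation}\label{e:jac}
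 J(u)\ \text{ vanishes at }o .
\end{equation}
Otherwise the vector fields $\partial/\partial u_i$ would extend by normality to
a neighbourhood of $o$. Their flows would be locally transitive, and $X$ would be
smooth.

Assume now that a torus $T\supset\Gm$ acts on $X$ with finitely many curves.
Embed $X$ in an affine space by minimal generators which are $T$-eigenvectors.
Call a generator \emph{heavy} if its degree exceeds $b$. The minimal relations
have no linear terms and no terms divisible by a product of two heavy generators.
So the linear span of the coordinate axes of the heavy generators lies in $X$.
Since it contains finitely many curves, the heavy generators have pairwise
non-proportional weights, and their axes are the only curves in this span.

\begin{prop}\label{p:kappa}
Assume that all generators have degree less than $2b$. Let $\sigma$ be the sum of
the degrees of the heavy generators whose axes lie in $X_\sing$. Then
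$$\kappa\le(n-1)b+\tfrac12\sigma .$$
\end{prop}

\begin{proof}
Let $x_1,\dots,x_h$ be the other heavy generators, of degrees
$d_1\ge\cdots\ge d_h$. We claim that, for each $i\le h$, there are $i$
algebraically independent generators of degree at most $2b-d_i$.

Let $V$ be the span of the axes of $x_1,\dots,x_i$. The set $V\cap X_\sing$
contains no curve, so it is $\{o\}$. Let $u$ be the tuple of all generators of
degree at most $2b-d_i$, let $E$ be the span of their axes, and $E'$ the span of
the remaining axes. Let $X_E$ be the closure of the projection of $X$ to $E$.
Suppose that $e:=\dim X_E<i$.

Each relation has the form $\sum_{l\le i}x_lg_l(u)+g$, where $g_l(0)=0$, and $g$
has no linear term and does not involve $x_1,\dots,x_i$. Its differential at
$v\in V$ is $\sum_lx_l(v)\,d_0g_l$. Thus $T_vX=N_v\oplus E'$ for $v\ne0$, where
the spaces $N_v\subset E$ form a subbundle $N$ of the trivial bundle on $\P(V)$.
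If $i=1$, then $E=0$, so $T_vX$ is the whole ambient space at the smooth point
$v$. This is absurd. Let $i\ge2$.

Since $X$ is smooth at $v$, each vector of $N_v$ is tangent to an arc in $X$.
Hence $N_v$ lies in the tangent cone of $X_E$ at $0$, which has dimension $e$. A
general linear projection $E\to\C^e$ therefore makes $N$ a subbundle of
$\mathcal O^e$. Let $Q$ be the quotient. The total Chern classes $c(N)$ and
$c(Q)$ are polynomials in the hyperplane class whose degrees add up to at most
$e\le\dim\P(V)$. So $c(N)c(Q)=1$ holds as an identity of polynomials, and
$c_1(N)=0$. It follows that $N_v$, and hence $T_vX$, does not depend on $v$.
Choose $n$ generators which are coordinates on this space. Their Jacobian $J$ has
no zero on $V\smallsetminus0$. As $\dim V\ge2$, it does not vanish at $o$,
contrary to \eqref{e:jac}. This proves the claim.

Let $u_1$ be a generator of least degree. By the claim, we can choose generators
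$u_2,\dots,u_h$ with $\deg u_i\le2b-d_i$ such that $u_1,\dots,u_h$ are
algebraically independent. If $h\ge1$, then $X$ is smooth along the axis of
$x_1$, so some relation contains $x_1$ with a coefficient having a nonzero linear
part. Hence $x_1$ is a rational function of the other generators. We can
therefore complete our family to a transcendence basis $u_1,\dots,u_n$ made of
generators, which does not contain $x_1$ if $h\ge1$.

By \eqref{e:jac}, $\deg J(u)\ge\deg u_1$, so $\kappa\le\sum_{i\ge2}\deg u_i$. In
the sum $\sum_{i\ge2}(\deg u_i-b)$, the possible contribution $d_i-b$ of $x_i$ is
cancelled by that of $u_i$. The only other positive contributions come from heavy
generators with axes in $X_\sing$. Such a generator, of degree $w<2b$,
contributes $w-b<w/2$.
\end{proof}

\section{Spherical cones and their curves}\label{S:Cone}

Fix a Borel subgroup $B=TU$ of $G$ and let $W$ be the Weyl group. We refer to
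\cite{Ti11} for the following facts. A spherical variety has rational
singularities, finitely many $G$-orbits, and hence finitely many $T$-fixed
points. Its orbit closures are spherical, and its orbits are stable under all
$G$-automorphisms. The coordinate ring of an affine spherical variety is a
multiplicity-free $G$-module. Moreover, section algebras of Weil divisors are
finitely generated \cite{Br07}, and $\Q$-Gorenstein spherical varieties are log
terminal \cite{AB04}.

We use the \emph{local structure theorem} in two forms \cite[\S\S4, 15]{Ti11}.
Let $X^\circ$ be either the set $X_f=\{f\ne0\}$ for a $B$-semi-invariant function
$f$ on an affine spherical variety $X$, or the complement in any spherical
variety of the $B$-stable prime divisors not containing a given $G$-orbit. Let
$P=P_uL$ be the stabilizer of $X^\circ$, with Levi subgroup $L\supset T$. Then
$X^\circ\cong P_u\times\SS$, where $\SS=X^\circ/P_u$ is an affine spherical
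$L$-variety. In the second case the given orbit corresponds to the closed
$L$-orbit in $\SS$.

A \emph{cone} is an affine spherical variety with a fixed point $o$. A
\emph{grading} of an affine spherical variety is a $\Gm$-action commuting with
$G$.

\begin{lemma}\label{l:slice}
An affine spherical variety with closed orbit $G/K$ is isomorphic to
$G\times_KX'$, where $X'$ is a cone for $K^\circ$. The cone $X'$ has a
$K$-invariant positive grading.
\end{lemma}

\begin{proof}
This is well known, and we recall the argument. The decomposition is Luna's
\cite{Lu73}. The intersection of $K$ with a general Borel subgroup has a dense
orbit in $X'$, so $X'$ is spherical. The sum of the $K/K^\circ$-conjugates of a
positive grading is $K$-invariant. So it suffices to find a positive grading on a
cone.

Let $\Sigma$ be the set of spherical roots of the cone. Every integral linear
form on weights which vanishes on $\Sigma$ defines a grading. A $B$-semi-invariant
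$f$ of weight $\lambda\ne0$ vanishes at $o$. Hence the cone spanned by these
weights is strictly convex, and we need only show that $\lambda\notin\Q\Sigma$.
The set $\Sigma$ is a basis of a root system for a $W$-invariant scalar product
\cite{Br90}, and it consists of nonnegative combinations of simple roots. So a
dominant weight $\lambda\in\Q\Sigma$ lies in $\Q_{\ge0}\Sigma$. Then $v(f)\le0$
for all invariant valuations $v$, which is false for those centered at $o$.
\end{proof}

Consequently, every germ of a spherical variety is the product of a smooth germ
and the germ of a cone at its vertex.

Let $X=\Spec R$ be a cone. The group $\Aut^G(X)$ acts by scalars on the simple
submodules of $R$, so it is diagonalizable. We regard $G$ as a subgroup of
$\Aut(X)$, and enlarge its center so that it contains all gradings under
consideration. We put
$$\TT=\TT(X):=T\cdot\Aut^G(X).$$
Fix a positive grading. The curves are the $T$-fixed points of $\Proj R$, so they
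are finite in number. A \emph{ray} is a maximal set of curves with proportional
weights. The Weyl group permutes the rays.

\begin{lemma}\label{l:inv}
Let $K\subset G$ be a reductive spherical subgroup containing $T$. Then every
$G$-automorphism $a$ of $G/K$ satisfies $a^2=1$.
\end{lemma}

\begin{proof}
The automorphism $a$ is the right multiplication by an element of $N_G(T)$. A
Chevalley involution inverting $T$ acts trivially on $W$ and preserves $K$. So it
acts on $G/K$ and commutes with $a$. It maps each simple submodule
$V\subset\C[G/K]$ onto the submodule $V'$ isomorphic to $V^*$. Thus $a$ acts on
$V$ and $V'$ by the same scalar. The Reynolds operator gives an $a$-invariant
pairing $V\times V'\to\C$. It is nonzero, since it is the integral over an orbit
of a maximal compact subgroup, on which $V'$ is the complex conjugate of $V$. So
the scalar is $\pm1$.
\end{proof}

\begin{lemma}\label{l:curves}
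Let $\rho$ be a ray, $C\in\rho$ and $c\in C\smallsetminus o$.
\begin{enumerate}
\item[(i)] The curves of $\rho$ are conjugate under $W$ and have the same weight
$\chi_\rho$. If $\chi_\rho$ is dominant, then there are $B$-semi-invariants with
weight in $\Q_{>0}\chi_\rho$. The one of least degree, $f_\rho$, has weight
$\chi_\rho$ or $2\chi_\rho$, and $f_\rho(c)\ne0$.
\item[(ii)] For $\gamma\in\TT$ we have $\gamma^2C=C$. If $\gamma C=C$, then
$\gamma$ acts on all the curves of $\rho$ as one and the same element of $\Gm$.
\item[(iii)] Let $X$ be $\Q$-Gorenstein, and let $H\subset\TT$ be a finite group
fixing $c$. There are a $\Q$-Gorenstein cone $(X',o')$ with $\dim X'<\dim X$ and
a homomorphism $H\to\TT(X')$ such that $\est^H(X,c)=\est^H(X',o')$. The cone $X'$
is singular if and only if $c\in X_\sing$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\chi:=\chi_C$ is dominant. Let $V\subset R$ be a simple
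submodule of positive degree which does not vanish at $c$. The evaluation
${\rm ev}_c\in V^*$ is a weight vector, of weight $-\mu$ with
$\mu\in\Z_{>0}\chi$. Let $v$ be a highest weight vector of weight $\mu$ in a
simple module. Recall that, in an affine variety, the orbit of a point fixed by a
maximal torus is closed. So some homogeneous invariant polynomial $I$ of positive
degree is nonzero at ${\rm ev}_c\otimes v$. Then $x\mapsto I({\rm ev}_x\otimes v)$
is a $B$-semi-invariant with weight in $\Z_{>0}\chi$, and it is nonzero at $c$.
By normality and multiplicity-freeness, all such semi-invariants are powers of a
single one, $f=f_\rho$.

Write $X_f\cong P_u\times\SS$. The weight $\chi$ is a character of $L$. Let $L'$
be the identity component of its kernel and $T':=T\cap L'$, so that $L=L'\Gm$ and
$T=T'\Gm$. No root is trivial on $T'$, because roots have degree $0$. Hence the
points other than $o$ of the curves of $\rho$ are exactly the $T'$-fixed points
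of $\SS$. Their $L'$-orbits are closed, and so are their $L$-orbits. Thus they all
lie in the unique closed orbit $O=Lc$ of $\SS$. As $T'$ is a maximal torus of
their stabilizers, they are conjugate under $N_L(T)$.

Normalize $f(c)=1$. An $L$-semi-invariant on $O$ which is invariant under $L'$
lifts to a $B$-semi-invariant on $X_f$, so it is a power of $f$. Therefore
$$O_1:=O\cap\{f=1\}=L'c .$$
Lemma \ref{l:inv} applies to $O_1$. If $f$ has weight $e\chi$, then an element
$\zeta\in\Gm$ with $\chi(\zeta)$ of order $e$ preserves $O_1$. So $\zeta^2c=c$,
that is, $e\le2$. This proves (i).

Any $\gamma\in\TT$ can be written as $ta$, where $t\in T$ and $a\in\Aut^G(X)$
fixes $f$. Then $a$ preserves $O_1$, so $a^2c=c$. Since $a$ commutes with
$N_L(T)$, we get (ii).

For (iii), let $K$ be the stabilizer of $c$ in $L\TT$. By Luna's theorem,
$\SS\cong L\TT\times_KX'$ with $X'$ a cone for $K^\circ$ and $o'=c$. Let $H$ act
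on $L\TT$ by conjugation. The morphisms $X_f\to\SS\leftarrow L\TT\times X'\to X'$
are smooth and $H$-equivariant, which gives the equality. Finally, $H$
centralizes the maximal torus $T'$ of $K^\circ$. So each element of $H$ acts on
$K^\circ$ as the conjugation by an element of $T'$, and $H$ maps to $\TT(X')$.
\end{proof}

We define $f_\rho$ for the other rays by $W$-conjugation, and put
$s_\rho:=\deg\chi_\rho$. The $f_\rho$ are $\TT$-eigenvectors whose only common
zero is $o$. We say that $\gamma\in\TT$ \emph{fixes} $\rho$ if it preserves each
curve of $\rho$. In that case $\gamma$ multiplies the rational functions of
weight $\chi_\rho$ on these curves by a constant $\gamma_\rho$. Set
$$
 \mathcal H_\gamma:=\sum_\mu\tr(\gamma\,|\,R_\mu)\,e^\mu,\qquad
 Q_\gamma:=\prod_{\gamma\text{ fixes }\rho}(1-\gamma_\rho e^{\chi_\rho}),\qquad
 P_\gamma=P_\gamma(X):=\mathcal H_\gamma Q_\gamma ,
$$
where $\mu$ runs over the weights of $T$. If $X$ is $\Q$-Gorenstein, we also set
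$$\delta_\gamma:=\sum_{\gamma\text{ fixes }\rho}s_\rho-\kappa .$$

\begin{prop}\label{p:hilb}
The series $P_\gamma$ is a finite sum with constant term $1$. If $X$ is
$\Q$-Gorenstein, then $0\le\deg P_\gamma\le\delta_\gamma$, where $\deg P_\gamma$
is the largest degree of a weight occurring in $P_\gamma$.
\end{prop}

\begin{proof}
The ring $R$ is finite over the subalgebra generated by the $f_\rho$, whose
weights are pairwise non-proportional. So $\mathcal H_\gamma$ is a rational
function on $T$ with at most simple poles. Let $t\in T$ satisfy
$Q_\gamma(t)\ne0$. Then $\gamma t$ fixes no curve pointwise, so its only fixed
point is $o$. Hence $R$ is finite over a subalgebra generated by finitely many
$\TT$-eigenvectors which are not fixed by $\gamma t$. So $\mathcal H_\gamma$ is
regular at $t$. It follows that $P_\gamma$ is regular on $T$.

The ring $R$ is Cohen--Macaulay. By graded duality, the expansion of
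$\sum_d\tr(\gamma t\,|\,R_d)\tau^d$ at $\tau=\infty$ is
$\pm\sum_d\tr((\gamma t)^{-1}\,|\,(\omega_R)_d)\tau^{-d}$, see
\cite[\S4.4]{BH}. Since $(\omega_R)_d=0$ for $d<\kappa$, this rational function
of $\tau$ has degree at most $-\kappa$. Now take $t$ general.
\end{proof}

\begin{cor}\label{c:one}
For a $\Q$-Gorenstein cone $X$ and a finite group $F\subset\TT$, we have
$\est^F(X,o)\ge1$.
\end{cor}

\begin{proof}
We use induction on the dimension, the case of a point being trivial. By Lemma
\ref{l:curves}(ii), all $F$-orbits in a ray $\rho$ have the same size $\nu_\rho$.
Formula \eqref{e:loc}, Lemma \ref{l:curves}(iii) and Proposition \ref{p:hilb}
give
$$
 \kappa\,\est^F(X,o)\ge\sum_C\frac{s_C}{\nu_C^2}\ge\sum_\rho\frac{s_\rho}{\nu_\rho}
 =\frac1{|F|}\sum_{\gamma\in F}(\kappa+\delta_\gamma)\ge\kappa .
$$
\end{proof}

\section{Factorial cones and cuspidal rays}\label{S:Fac}

Let $X=\Spec R$ be a $\Q$-Gorenstein cone and $F\subset\TT$ a finite group. We
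call $X$ \emph{$F$-factorial} if every Weil divisor stable under $B$ and $F$ is
principal.

\begin{lemma}\label{l:nonfac}
If $X$ is not $F$-factorial, then $\est^F(X,o)\ge2$.
\end{lemma}

\begin{proof}
Let $D$ be a non-principal divisor stable under $B$ and $F$. Suppose first that
$D$ has finite order $l\ge2$ in the class group. The associated cyclic cover
$\hat X\to X$ is \'etale in codimension one and has a single point $\hat o$ over
$o$. It is a $\Q$-Gorenstein cone for a finite cover of $G$. The lifts of the
elements of $F$ form a group $\hat F\subset\TT(\hat X)$ of order $l|F|$, and
$\hat X/\hat F=X/F$ with the same boundary. By Lemma \ref{l:orb} and Corollary
\ref{c:one}, $\est^F(X,o)=l\,\est^{\hat F}(\hat X,\hat o)\ge2$.

Otherwise $D$ is not $\Q$-Cartier. Then $X^+:=\Proj\bigoplus_{i\ge0}H^0(X,iD)$ is
a small, hence crepant, modification of $X$. It is equivariant for $G$ and $F$,
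and its fibre over $o$ has positive dimension. This fibre lies in the projective
space of a $G$-module, where every $G$-fixed point has a complementary stable
hyperplane. So it contains either a closed orbit of positive dimension or two
$G$-fixed points. In both cases we find two $T$-fixed points $p_1,p_2$ lying in
projective orbits.

These points are fixed by $F$, because a projective orbit has no nontrivial
$G$-automorphism. Apply the local structure theorem at $p_i$, for a Borel
subgroup opposite to one fixing $p_i$. The resulting variety $\SS$ is a cone, so
$\est^F(X^+,p_i)\ge1$. Now compute $\est^F(X,o)$ on a resolution of $X^+$ which
is equivariant for $G$ and $F$. It is a finite sum of positive terms indexed by
$T$-fixed points. Hence it is at least $\est^F(X^+,p_1)+\est^F(X^+,p_2)\ge2$.
\end{proof}

For the rest of this section, $X$ is $F$-factorial. Let $D$ run over the sums of
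the $F$-orbits of $B$-stable prime divisors, and let $f_D$ be an equation of $D$,
of weight $\omega_D$. Every $B$-semi-invariant function or form of top degree is
an $F$-eigenvector, so its divisor is $F$-stable. Thus $X$ is Gorenstein, $R^U$
is the polynomial ring in the $f_D$, and the $\omega_D$ are linearly independent.
Moreover,
\begin{equation}\label{e:two}
 \sum_D\langle\omega_D,\alpha^\vee\rangle\le2\qquad\text{for every simple root }\alpha .
\end{equation}
Indeed, let $P_\alpha$ be the minimal parabolic subgroup of $\alpha$, and let $x$
be a point of the open $B$-orbit. The left side counts the zeros of
$g\mapsto\prod_Df_D(gx)$ on $B\backslash P_\alpha\cong\P^1$. These zeros are
simple, and they form the complement of a dense orbit of the stabilizer of $x$ in
$P_\alpha$.

\begin{defi}
A ray is \emph{cuspidal} if its curves are singular and $\TT$ permutes them
transitively.
\end{defi}

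\begin{prop}\label{p:cusp}
Let $\rho$ be a cuspidal ray with dominant weight $\chi$, and let $c\ne o$ be a
point on one of its curves. Then $f_\rho=f_D$ for some $D$, we have
$\omega_D=2\chi$, and there is a simple factor $G_0$ of $G$ for which one of the
following holds.
\begin{enumerate}
\item[(Q)] The function $t:=f_D$ is $G$-semi-invariant. There are odd integers
$m,k\ge3$ and a simple submodule $V\subset R$, with a basis consisting of
extremal weight vectors $x_1,\dots,x_{m-1}$ and of a vector $z$ of weight
$k\chi$, such that
\begin{equation}\label{e:quad}
 x_1x_2+\cdots+x_{m-2}x_{m-1}+z^2=t^k\qquad\text{in }R .
\end{equation}
The variety $Z:=\overline{Gc}$ is the hypersurface \eqref{e:quad} in
$Z_1\times V^*$, where $Z_1:=Z/\!/G_0$.
\item[(G)] The group $G_0$ has type ${\bf G}_2$. There are a character $\eta$ of
$G$ and a divisor $E$ such that $\omega_D=2\varpi_1+2\eta$ and
$\omega_E=2\varpi_2+3\eta$, where $\varpi_1$ and $\varpi_2$ are the short and the
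long fundamental weights of $G_0$. All other generators of $R^U$ are
$G_0$-invariant.
\end{enumerate}
\end{prop}

\begin{proof}
Every factor $f_D$ of $f_\rho$ is nonzero at $c$, so its weight is proportional
to $\chi$. Hence $f_\rho=f_D$. Since the curves are singular, no function of
weight $\chi$ is nonzero at $c$, and $\omega_D=2\chi$.

We keep the notation of the proof of Lemma \ref{l:curves} and write $O_1=L'/K$.
Since $\TT$ is transitive on $\rho$, the $L'$-automorphisms of $O_1$ are
transitive on its $T'$-fixed points. So $N_{L'}(T')$ normalizes $K$. The root
system of $K^\circ$ is then a closed subsystem stable under the Weyl group $W_L$.
The quotient $W_L/W_{K^\circ}$ is the automorphism group of
$\tilde O:=L'/K^\circ$, so it has exponent at most $2$ by Lemma \ref{l:inv}.

In an irreducible root system, a proper closed subsystem stable under the Weyl
group is empty or consists of the long roots. If it is empty, the condition on
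the exponent leaves only type ${\bf A}_1$. For the long roots the quotient group
is $\Z/2$ in types ${\bf B}_l$ and ${\bf G}_2$, the symmetric group $S_l$ in type
${\bf C}_l$, and $S_3$ in type ${\bf F}_4$. Therefore $\tilde O$ is a product of
affine quadrics $SO_{2l+1}/SO_{2l}$ $(l\ge1)$ and $G_2/SL_3$. Its algebra of
highest weight vectors is a polynomial ring $\C[g_1,g_2,\dots]$, where the weight
$\beta_i$ of $g_i$ is the dominant short root of the $i$-th factor. Its
$L'$-automorphisms multiply the $g_i$ by signs.

Let $J$ be the set of those $E\ne D$ for which $f_E$ does not vanish on $O$. The
algebra of highest weight vectors of $O$ is $\C[f_D^{\pm1},f_E:E\in J]$. So the
weight monoid of $O_1$ is freely generated by the restrictions to $T'$ of the
$\omega_E$, $E\in J$. It is a submonoid of that of $\tilde O$ and contains all
$2\beta_i$. Hence $J$ is in bijection with the factors of $\tilde O$, and
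$$\omega_E=k_E\chi+\lambda_E,\qquad\lambda_E\in\{\beta_i,2\beta_i\}.$$
Here $k_E=\deg f_E/s_\rho$ is a positive integer, because the stabilizer of $c$
in $\Gm$ acts trivially on $O$.

An element $\zeta\in\Gm$ with $\chi(\zeta)=-1$ acts nontrivially on $O_1$. So
$k:=k_E$ is odd for some $E\in J$, which we fix. Then $\zeta$ changes the sign of
$f_E$, so $\lambda_E$ is a root $\beta$. The $L$-module generated by $f_E$
contains a weight vector which is nonzero at $c$. Its weight is $k\chi$, so
$k\ge3$.

Suppose that $L=G$. Let $G_0$ be the factor containing $\beta$ and $V$ the module
generated by $f_E$. Up to a character, $V$ is the standard orthogonal module of
$G_0$. The invariant quadric $q\in S^2V$ maps to a $G$-semi-invariant of weight
$2k\chi$, that is, to a multiple of $t^k$. At $c$ all $x_i$ vanish and $z$ does
not, so this multiple is nonzero. This gives \eqref{e:quad}. The ring $\C[Z]^U$
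is generated by $t$ and the $f_{E'}$ with $E'\in J$, and among these only $f_E$
is moved by $G_0$. So $\C[Z_1][V]/(q-t^k)\to\C[Z]$ is surjective. By the
decomposition into spherical harmonics, both sides are isomorphic $G$-modules.
This is case (Q).

Suppose that some simple root $\alpha$ is not a root of $L$. Then
$\langle\chi,\alpha^\vee\rangle\ge1$, and \eqref{e:two} gives
$\langle\chi,\alpha^\vee\rangle=1$ and $\langle\omega_E,\alpha^\vee\rangle=0$.
Thus $\langle\beta,\alpha^\vee\rangle=-k\le-3$. So $k=3$, and $\alpha,\beta$ are
the short and the long simple roots of a factor $G_0$ of type ${\bf G}_2$. In
particular $\alpha$ is unique, and $\chi=\varpi_1+\eta$ for a character $\eta$ of
$G$. Since $\beta=2\varpi_2-3\varpi_1$, we get the stated value of $\omega_E$.
The last assertion of (G) follows from \eqref{e:two}.
\end{proof}

Let $t_1,\dots,t_r$ be the semi-invariants attached to the cuspidal rays of kind
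(Q), and let $s_i:=\frac12\deg t_i$ be the degrees of these rays.

We shall change the grading in the following way. Let $f$ be a product of some of
the $t_i$, and write $X_f=G\times_KX'$ as in Lemma \ref{l:slice}. A $K$-invariant
positive grading of $X'$ induces a nonnegative grading of $\C[X_f]$. It restricts
to $R$, because $R$ is a sum of simple submodules of the multiplicity-free module
$\C[X_f]$. We call this grading \emph{adapted to $f$}. For such a grading, the
factors of $f$ have degree $0$, the variety $\Spec R_0$ is the closure of $G/K$,
and $X'$ is a fibre of $X\to\Spec R_0$. The number $\kappa$ is the same for $X$
and $X'$, so it is positive unless $X_f$ is homogeneous.

The numbers $\kappa$, $s_C$ and $\delta_\gamma$ depend linearly on the grading.
So a non-strict linear inequality between them which holds for all positive
gradings also holds for all nonnegative ones.

\begin{lemma}\label{l:face}
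For all $i$ and all $\gamma\in\TT$ we have $\delta_\gamma\ge s_i$. For $\gamma=1$
we have $\delta_1\ge2s_i$.
\end{lemma}

\begin{proof}
Use the notation of (Q) for $t=t_i$. For a grading adapted to $t$ we have
$\Spec R_0=Z$, so the part of degree $0$ of $P_\gamma(X)$ is $P_\gamma(Z)$.
Returning to a positive grading, we get $\delta_\gamma\ge\deg P_\gamma(Z)$ from
Proposition \ref{p:hilb}.

The Hilbert series of $Z$ is that of $Z_1$ multiplied by $(1+z)/\prod_a(1-x_a)$,
where eigenvectors stand for their characters. The curves of $Z$ include the axes
of the $x_a$, and the curves of $Z_1$ on which $t$ vanishes. The other curves of
$Z_1$ form at most one ray, of degree at most $2s_i$. Hence
$$\deg P_\gamma(Z)\ge\deg P_\gamma(Z_1)+ks_i-2s_i\ge s_i .$$
For $\gamma=1$, the cuspidal ray of $Z$ contributes a further factor of degree
$s_i$.
\end{proof}

Let $\gamma_1,\dots,\gamma_j$ generate $F$, where $j\ge0$. For
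$\epsilon\in\{0,1\}^j$ put $\gamma_\epsilon:=\prod\gamma_i^{\epsilon_i}$, and set
$$\delta^F:=\sum_C\frac{s_C}{\nu_C^2}-\kappa .$$

\begin{prop}\label{p:par}
There is a finite set $\XX\subset R$ with the following properties.
\begin{enumerate}
\item[(i)] Its elements are homogeneous for all gradings, and their only common
zero is $o$. It contains $t,x_1,\dots,x_{m-1}$ for each ray of kind {\rm (Q)}.
\item[(ii)] It is a disjoint union of blocks. The elements of a block have
positively proportional degrees, as functions of the grading, and their common
zero set is $T$-stable. Each $t_i$ is a block.
\item[(iii)] The number $\td:=\sum_{x\in\XX}\deg x-\kappa$ satisfies
\begin{equation}\label{e:par}
 2^j\delta^F\ge\td-(s_1+\cdots+s_r)+\sum_{\epsilon\ne0}\delta_{\gamma_\epsilon}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
First consider a factor $G_0$ as in (G), and put $s:=\deg\eta$. Among the weights
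of $R$, the ratio of the length of the $G_0$-component to the degree is maximal
exactly on the half-lines through $W\omega_E$, since
$\frac23|\varpi_2|>|\varpi_1|$. So $\omega_E$ spans an edge of the weight cone of
$R$. The weight vectors on this edge are highest weight vectors, hence powers of
$f_E$, and they form the coordinate ring of a curve of weight $\omega_E$. Thus
$G_0$ gives six rays of degree $s$ and six rays of degree $3s$.

Let $V_D$ and $V_E$ be the modules generated by $f_D$ and $f_E$. We claim that
three general elements of $V_D$ and six general elements of $V_E$ have the same
zero set in $X$ as $V_D+V_E$. Let $\Lambda$ be the image of $X$ in
$V_D^*\oplus V_E^*$. The group $G$ acts on it through $G_0\times\Gm$, whose Borel
subgroup has dimension $9$. So $\dim\Lambda\le9$. The module $V_E$ has no zero
where $V_D$ is nonzero: otherwise its zero set would meet $X_{f_D}$ and would
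contain $O$. So the nine elements cut the $\Gm$-stable set
$\Lambda\cap\{V_D\ne0\}$ down to a finite set, which must be empty.

Next let $x\in X$ be a zero of $V_D$ but not of $V_E$. The algebra of highest
weight vectors of the $G_0$-variety $\overline{G_0x}$ is $\C[f_E]$. No multiple
of $\varpi_2$ is a spherical root of ${\bf G}_2$ \cite[\S30]{Ti11}, so
$\overline{G_0x}$ is the cone of highest weight vectors in $V_E^*$. This cone has
dimension $6$, and the six elements of $V_E$ vanish on it only at $0$. The claim
follows. We take the nine elements as a block. Their total degree is $24s$, which
is the sum of the $s_\rho$ over the twelve rays.

Every other ray $\rho$ gives a block with one element, which is nonzero on each
curve of $\rho$. We take $f_\rho$, unless $f_\rho$ has weight $2\chi_\rho$ and the
curves are smooth. In that case we take a general function of weight $\chi_\rho$.
The zero set of $\XX$ is $T$-stable and contains no curve, so (i) and (ii) hold.

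By Lemma \ref{l:curves}(ii), a ray $\rho$ is fixed by $\gamma_\epsilon$ for
exactly $2^j/\nu_\rho$ values of $\epsilon$. Let $l_\rho$ be the number of
$F$-orbits in $\rho$. Then
$$
 2^j\delta^F-\sum_{\epsilon\ne0}\delta_{\gamma_\epsilon}
 =\sum_\rho s_\rho\Big(1+\frac{2^j}{\nu_\rho}(l_\rho-1)\Big)-\kappa .
$$
The term of $\rho$ is at least $s_\rho$, and it is at least $2s_\rho$ if the
curves are singular and $\rho$ is not cuspidal. So these terms bound the degrees
of the corresponding blocks, except that the ray of $t_i$ may fall short by
$s_i$.
\end{proof}

\section{The gap theorem}\label{S:Gap}

\begin{thm}\label{t:main}
Let $x$ be a singular point of a $\Q$-Gorenstein spherical variety $X$ of
dimension $n$. Then $\est(X,x)>n/(n-1)$, except precisely when the germ $(X,x)$
is analytically isomorphic to the germ at the origin of one of the following
varieties:
\begin{enumerate}
\item[(a)] $A_{n,2}$ with $n$ even, for which $\est(X,x)=\dfrac n{n-1}$;
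\item[(b)] $A_{m,k}\times\A^{n-m}$ with $m,k\ge3$ odd and $k(n-m+1)\le n+1$, for
which
$$\est(X,x)=1+\frac{k-1}{(m-2)k+2}.$$
\end{enumerate}
\end{thm}

We first check the values, then prove a weaker bound for the orbifold invariants,
and finish with the proof of the theorem.

\begin{ex}\label{ex:A}
These values are known \cite{Da01,Sc06}, and they follow at once from
\eqref{e:loc}. Let $m,k$ be odd, and write $A_{m,k}$ in the form \eqref{e:quad},
with $\deg x_i=\deg z=k$ and $\deg t=2$. Then $\kappa=(m-2)k+2$. The curves are
$m-1$ axes of degree $k$ and the cusp $z^2=t^k$ of degree $1$. So
$$\est(A_{m,k},0)=\frac{(m-1)k+1}{(m-2)k+2}.$$
This is at most $n/(n-1)$ if and only if $k(n-m+1)\le n+1$. For the quadric cone
$A_{n,2}$ with its usual grading, $\kappa=n-1$. The curves are $n$ lines if $n$
is even and $n+1$ lines if $n$ is odd. This gives the values $n/(n-1)$ and
$(n+1)/(n-1)$.
\end{ex}

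We say that a cone \emph{splits} if it is the product of a cone and a nonzero
module, equivariantly for $G$ and $\TT$. Generators of degree at least $2b$ do not
occur in the minimal relations, so they split off. Hence, if a singular
Gorenstein cone does not split, then for every positive grading all its minimal
generators have degree less than $2b$.

\begin{prop}\label{p:tw}
Let $X$ be a singular $\Q$-Gorenstein cone of dimension $n$, and let
$F\subset\TT$ be a finite group generated by $j\ge1$ elements. Then
$$\est^F(X,o)\ge1+\frac1{2^j(n-1)}.$$
\end{prop}

\begin{proof}
We use induction on $n$, so we may assume that $X$ does not split. By Lemma
\ref{l:nonfac} we may assume that it is $F$-factorial. Take any positive grading,
and minimal generators which are $\TT$-eigenvectors. The axis of a heavy
generator is then a curve $C$ with $\nu_C=1$, and $s_C$ is the degree of the
generator.

In \eqref{e:loc}, use Lemma \ref{l:curves}(iii) at every curve. Apply the
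induction hypothesis, with $j+1$ generators, to the heavy axes in $X_\sing$, and
Corollary \ref{c:one} to the other curves. This gives
$$
 \kappa\,(\est^F(X,o)-1)\ge\delta^F+\frac{\sigma}{2^{j+1}(n-1)} .
$$
By Lemma \ref{l:rel} we have $b\le\td$. Since $j\ge1$, formula \eqref{e:par} and
Lemma \ref{l:face} give $2^j\delta^F\ge b-(s_2+\cdots+s_r)$. With Proposition
\ref{p:kappa} we obtain
$$
 2^j(n-1)\,\kappa\,(\est^F(X,o)-1)\ge\kappa-(n-1)(s_2+\cdots+s_r).
$$
If $r\le1$, we are done. If $r\ge2$, we use the fact that the last inequality is
linear in the grading, and apply it to a grading adapted to $f=t_2\cdots t_r$.
Then $s_2=\cdots=s_r=0$. The variety $X_f$ is not homogeneous, since $t_1$ has
zeros on it. So $\kappa>0$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Example \ref{ex:A}, it suffices to show that \eqref{e:main} holds unless the
germ is $A_{n,2}$ or $A_{m,k}\times\A^{n-m}$ with $m,k\ge3$ odd. By induction on
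$n$, we may assume that $X=\Spec R$ is a cone which does not split and that
$x=o$. If $n=2$, then $T$ has a dense orbit, because there are finitely many
curves. So $X$ is a cyclic quotient singularity, $\est(X,o)$ is the order of the
group, and the assertion is clear.

Let $n\ge3$. By Lemma \ref{l:nonfac} we may assume that $X$ is factorial. We use
Section \ref{S:Fac} with $F=1$ and $j=0$, and write $\delta:=\delta^F$. The
groups $H_c$ in \eqref{e:loc} are cyclic. So Lemma \ref{l:curves}(iii), Corollary
\ref{c:one} and Proposition \ref{p:tw} give
\begin{equation}\label{e:top}
 \kappa\,(\est(X,o)-1)\ge\delta+\frac1{2(n-2)}\sum_{C\subset X_\sing}s_C
\end{equation}
for all positive gradings, hence for all nonnegative ones.

\smallskip
\emph{Step 1: choice of a grading.} We distinguish two cases.

Case I: $X_{t_1\cdots t_r}$ is not homogeneous. This includes $r=0$. Put
$f:=t_1\cdots t_r$.

Case II: $X_{t_1\cdots t_r}$ is homogeneous. Put $f:=t_2\cdots t_r$ and $t:=t_1$.

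Write $X_f=G\times_KX'$, choosing the base point so that $T_K:=(T\cap K)^\circ$
is a maximal torus of $K$. The cone $X'$ is Gorenstein, of dimension $n'\ge1$. If
$f=1$, then $X'=X$. Otherwise $G/K$ maps onto an open subset of a hypersurface
\eqref{e:quad}, so $n'\le n-3$.

If $X'$ is smooth, it is a $K$-module, and we give it the usual grading. If $X'$
is singular, we start from any $K$-invariant positive grading. The generators of
degree at least $2b(X')$ split off as a $K$-module, and we reassign degree $1$ to
them. Finally we divide all degrees by their greatest common divisor. Then all
generators have degree less than $2b'$, where $b':=b(X')$.

From now on we use the resulting grading of $X$, which is adapted to $f$. By
\eqref{e:par} and Lemma \ref{l:face},
\begin{equation}\label{e:cases}
 \td\le\delta\ \text{ in Case I},\qquad
 \td\le\delta+s_1\ \text{ and }\ \delta\ge2s_1\ge2\ \text{ in Case II}.
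\end{equation}
Here $s_1>0$ in Case II because $t$ vanishes on $G/K$.

\smallskip
\emph{Step 2: $X'$ is smooth.} For positive gradings, the minimal generators of
$R$ have degree less than $2b(X)\le2\td$. By linearity their degrees are at most
$2\td$ for our grading too, so $\td>0$. Hence the integer $\delta$ is at least
$1$ in both cases. Since $X$ is singular we have $f\ne1$, so $\kappa=n'\le n-3$.
Now \eqref{e:top} gives \eqref{e:main}.

\smallskip
\emph{Step 3: $X'$ is singular and $b'\le\delta$.} Apply Proposition
\ref{p:kappa} to $X'$ and $T_K$, and let $\sigma'$ be the corresponding sum. Let
$C'\subset X'_\sing$ be a heavy axis, of $T_K$-weight $\chi'$. The grading is
nontrivial on $\overline{TC'}\subset X_\sing$. So some edge of the weight cone of
$\overline{TC'}$ has positive degree, and this edge gives a curve
$C\subset\overline{TC'}$ with $s_C>0$. Since $\ker\chi'$ acts trivially on
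$\overline{TC'}$, the restriction of $\chi_C$ to $T_K$ is a positive integral
multiple of $\chi'$. Thus $s_C\ge s_{C'}$, and distinct heavy axes give distinct
curves. Therefore
$$
 \kappa\le(n'-1)b'+\tfrac12\sigma'
 \le(n-1)\delta+\tfrac12\sum_{C\subset X_\sing}s_C
 \le(n-1)\,\kappa\,(\est(X,o)-1).
$$
This gives \eqref{e:main}, unless equality holds throughout. In that event
$X'=X$, $b'=\delta$, $\kappa=(n-1)\delta$, and the singularity is isolated.

Suppose that equality holds in Case I. Then $b(X)=\td=\delta$. By Lemma
\ref{l:rel}, $X$ is a double cover $z^2=g(y_1,\dots,y_n)$, with $\deg g=2\delta$
and $\sum\deg y_i=\kappa+\delta=n\delta$. The Hessian of $g$ is nonzero because
the singularity is isolated, and its degree is $2n\delta-2\sum\deg y_i=0$. So the
germ is $A_{n,2}$.

Suppose that equality holds in Case II. Then $r=1$ and $X=Z$ in the notation of
(Q). The variety $Z$ is singular along $\{t=0\}\times\{0\}\subset Z_1\times V^*$.
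So $\dim Z_1=1$, that is, $\C[Z_1]=\C[t]$ and $X=A_{m,k}$.

\smallskip
\emph{Step 4: $X'$ is singular and $b'>\delta$.} Let $\XX_+$ be the set of
elements of $\XX$ of positive degree. Its zero set is $T$-stable and contains only
curves of degree $0$, so it is $\Spec R_0$. Hence $R$ is finite over $R_0[\XX_+]$,
and $\C[X']$ is finite over the polynomial ring on $\XX_+$. Lemma \ref{l:rel}
gives $b'\le\td$, so we are in Case II.

If the only zero of $\XX_+\smallsetminus\{t\}$ on $X'$ were the vertex, the same
lemma would give $b'\le\td-2s_1\le\delta$. So this zero set, which is
$T_K$-stable, contains a curve $C'$ of $X'$, and $t$ does not vanish on $C'$.
Thus $C'$ meets the open orbit $X'_t$. The grading torus is central and acts
faithfully, so it acts freely on this orbit, and $s_{C'}=1$. The function
$t|_{X'}$ has a reduced divisor, so it is not a proper power. Lemma
\ref{l:curves}(i), applied to $X'$, now gives $\deg t\le2$. Hence $s_1=1$.

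By \eqref{e:cases} we have $\td\le\delta+1$ and $\delta\ge2$. Since
$2b'\ge2\delta+1$, we get $b'>\max(\td-1,\frac34\td)$. By Lemma \ref{l:rel},
$\C[X']$ is free of rank $2$ over the polynomial ring on $\XX_+$. So $\XX_+$
defines a finite surjective morphism $X\to X_0\times\A^{n'}$, where
$X_0:=\Spec R_0$. It is flat over the smooth open set $G/K\times\A^{n'}$, so its
degree is $2$.

The set $\XX_+$ contains $t,x_1,\dots,x_{m-1}$. By \eqref{e:quad}, our morphism
factors through the double cover $X_0\times A_{m,k}\times\A^{n'-m}$, which is
normal. Therefore
$$X\cong X_0\times A_{m,k}\times\A^{n'-m}.$$
If $X_0$ is smooth, the germ is $A_{m,k}\times\A^{n-m}$. Otherwise $X_0$ and
$A_{m,k}$ are both singular Gorenstein cones. Proposition \ref{p:tw}, with $j=1$
and $F$ trivial, then gives
$$\est(X,o)\ge\Big(1+\frac1{2(n-1)}\Big)^2>\frac n{n-1}.$$
This completes the proof.
\end{proof}

\section{Applications and an open question}\label{S:App}

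Recall the numbers $g_n$ from \eqref{e:gn}.

\begin{cor}\label{c:min}
At a singular point of a $\Q$-Gorenstein spherical variety of dimension $n$ we
have $\est(X,x)\ge1+g_n$. Equality holds for exactly one analytic germ: $A_{n,2}$
for $n=2,4$; $A_{n,3}$ for odd $n$; and $A_{n-1,3}\times\A^1$ for even $n\ge6$.
\end{cor}

\begin{proof}
Case (b) of Theorem \ref{t:main} is empty for $n=2,4$. In the other dimensions,
$(k-1)/((m-2)k+2)$ is strictly increasing in $k$ and strictly decreasing in $m$.
Its least value is $g_n$, which is less than $1/(n-1)$.
\end{proof}

\begin{cor}\label{c:global}
Every $\Q$-Gorenstein spherical variety $X$ of dimension $n\ge2$ satisfies
$$\est(X)\ge e(X)+g_n\,e(X_\sing).$$
If its closed orbits are projective, then either $X$ is smooth and
$\est(X)=e(X)$, or $\est(X)\ge e(X)+g_n$. The constant $g_n$ is optimal, and for
$n\ge3$ it is optimal even among locally factorial varieties.
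\end{cor}

\begin{proof}
We have $\est(X)-e(X)=\sum_{x\in X^T}(\est(X,x)-1)$, and $e(X_\sing)$ is the
number of $T$-fixed points in $X_\sing$. If the closed orbits are projective and
$X$ is singular, this number is positive. The varieties of Corollary \ref{c:min}
have a single $T$-fixed point, and they are factorial for $n\ge3$.
\end{proof}

The next example shows that one cannot pass from spherical varieties to all
varieties of complexity one.

\begin{ex}
For even $a\ge4$, let $X=\{x_1x_2+z^2+u^a+v^a=0\}\subset\A^5$, with degrees
$(\frac a2,\frac a2,\frac a2,1,1)$. This is a factorial log terminal isolated
singularity with $\kappa=\frac a2+2$. The group $SO_3\times\Gm$ acts with
complexity one, and the vertex is the only closed orbit. The torus fixed locus in
$\Proj\C[X]$ consists of two points with stabilizers of order $\frac a2$, and of a
curve of Euler characteristic $4-a$ with trivial stabilizers. By \eqref{e:loc2},
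$$\est(X)=\est(X,o)=\frac{8}{a+4},\qquad e(X)=1 .$$
So $\est(X)=e(X)$ for $a=4$, and $\est(X)<e(X)$ for $a>4$.
\end{ex}

One might hope to reduce Theorem \ref{t:main} to isolated singularities by
semicontinuity. However, the local stringy Euler number can drop at special
points.

\begin{ex}
For odd $m\ge3$, consider the spherical cone
$X=\{y_1^2+\cdots+y_m^2=t_1^2t_2\}$. Its singular locus is the $t_2$-axis. At a
general point of this axis the transversal singularity is $A_{m,2}$, so the local
number is $(m+1)/(m-1)$. Now use \eqref{e:loc} for gradings tending, up to scale,
to $\deg y_i=\deg t_1=1$ and $\deg t_2=0$. In the limit $\kappa=m-1$, and the
curves of positive degree are $m$ lines of degree $1$ which meet the smooth
locus. So $\est(X,o)=m/(m-1)$.
\end{ex}

Our bounds depend on the dimension of $X$. We do not know whether the dimension
can be replaced by the codimension of the singular locus.

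\begin{question}
Let $X$ be a $\Q$-Gorenstein spherical variety, and let $x$ lie on an irreducible
component of $X_\sing$ of codimension $d$. Is it true that $\est(X,x)\ge1+g_d$?
\end{question}

\begin{thebibliography}{FLNU07}

\bibitem[AB04]{AB04} V.~Alexeev and M.~Brion, \emph{Stable reductive varieties.
II. Projective case}, Adv. Math. \textbf{184} (2004), 380--408.

\bibitem[Ba98]{Ba98} V.~Batyrev, \emph{Stringy Hodge numbers of varieties with
Gorenstein canonical singularities}, in: Integrable systems and algebraic
geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 1--32.

\bibitem[Ba99]{Ba99} V.~Batyrev, \emph{Non-Archimedean integrals and stringy
Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. \textbf{1} (1999),
5--33.

\bibitem[BG18]{BG18} V.~Batyrev and G.~Gagliardi, \emph{On the algebraic stringy
Euler number}, Proc. Amer. Math. Soc. \textbf{146} (2018), 29--41.

\bibitem[BM13]{BM13} V.~Batyrev and A.~Moreau, \emph{The arc space of
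horospherical varieties and motivic integration}, Compos. Math. \textbf{149}
(2013), 1327--1352.

\bibitem[Br90]{Br90} M.~Brion, \emph{Vers une g\'en\'eralisation des espaces
sym\'etriques}, J. Algebra \textbf{134} (1990), 115--143.

\bibitem[Br99]{Br99} M.~Brion, \emph{Rational smoothness and fixed points of
torus actions}, Transform. Groups \textbf{4} (1999), 127--156.

\bibitem[Br07]{Br07} M.~Brion, \emph{The total coordinate ring of a wonderful
variety}, J. Algebra \textbf{313} (2007), 61--99.

\bibitem[BH98]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised
edition, Cambridge University Press, 1998.

\bibitem[Da01]{Da01} D.~Dais, \emph{On the string-theoretic Euler number of a
class of absolutely isolated singularities}, Manuscripta Math. \textbf{105}
(2001), 143--174.

\bibitem[FLNU07]{FLNU} T.~de Fernex, E.~Lupercio, T.~Nevins and B.~Uribe,
\emph{Stringy Chern classes of singular varieties}, Adv. Math. \textbf{208}
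(2007), 597--621.

\bibitem[GHP26]{GHP26} G.~Gagliardi, J.~Hofscheier and H.~Pearson,
\emph{Toricness and smoothness criteria for spherical varieties},
arXiv:2601.06376.

\bibitem[LPR15]{LPR} K.~Langlois, C.~Pech and M.~Raibaut, \emph{Stringy
invariants for horospherical varieties of complexity one}, arXiv:1511.03852.

\bibitem[Lu73]{Lu73} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France
\textbf{33} (1973), 81--105.

\bibitem[Sc06]{Sc06} J.~Schepers, \emph{Stringy $E$-functions of varieties with
$A$-$D$-$E$ singularities}, Manuscripta Math. \textbf{119} (2006), 129--157.

\bibitem[Ta74]{Ta74} H.~Tango, \emph{On $(n-1)$-dimensional projective spaces
contained in the Grassmann variety $Gr(n,1)$}, J. Math. Kyoto Univ. \textbf{14}
(1974), 415--460.

\bibitem[Th92]{Th92} R.~Thomason, \emph{Une formule de Lefschetz en
$K$-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. \textbf{68} (1992),
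447--462.

\bibitem[Ti11]{Ti11} D.~Timashev, \emph{Homogeneous spaces and equivariant
embeddings}, Encyclopaedia of Mathematical Sciences 138, Springer, 2011.

\end{thebibliography}

\end{document}
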